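\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\tI}{\widetilde{\mathcal I}}
\newcommand{\E}{\mathbb E}

\begin{document}

\title{How many sets can be intersections\\ in an intersecting family?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cF$ be an intersecting family of $k$-subsets of an $n$-set, where $n=(2+\varepsilon)k\ge 2k+60\ln k$. Among all sets of size less than $k$, consider the proportion that are not the intersection of two members of $\cF$. We prove that its minimum is $2^{-(1/4+o(1))\log_2^2(1/\varepsilon)}$ as $\varepsilon\to0$. Frankl, Kiselev and Kupavskii asked whether a majority family is always optimal. We show that the answer is no for every fixed ratio $2<n/k<(15+\sqrt{93})/6$. If the members of $\cF$ count as intersections too, then the full star is optimal for all $n\ge5k$, but not for $n=5k-5$.
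\end{abstract}

\section{Introduction}

Let $n>2k\ge4$ and $X=[n]=\{1,\dots,n\}$. A family $\cF\subset\binom Xk$ is \emph{intersecting} if no two of its members are disjoint. The basic example is the \emph{full star} $\cS$, formed by all $k$-sets containing $1$.

\begin{theorem}[\cite{EKR}]\label{th:ekr}
An intersecting family $\cF\subset\binom Xk$ has at most $\binom{n-1}{k-1}$ members.
\end{theorem}

Frankl, Kiselev and Kupavskii \cite{FKK} proposed to maximize instead the size of
\[
\cI(\cF):=\{F\cap F'\colon F,F'\in\cF,\ F\ne F'\}.
\]
Their candidates were the \emph{majority families}
\[
\cB_r:=\Bigl\{F\in\binom Xk\colon |F\cap[2r-1]|\ge r\Bigr\},\qquad 1\le r\le k.
\]
Thus $\cB_1=\cS$. We write $\cA=\cB_2$.

\begin{theorem}[\cite{FKK}]\label{th:fkk}
For $n\ge50k^2$, every intersecting $\cF\subset\binom Xk$ satisfies $|\cI(\cF)|\le|\cI(\cA)|$.
\end{theorem}

Frankl and Wang \cite{FW} proved analogues for cross-intersecting and $t$-intersecting families, also in a quadratic range. At the other end, it is shown in \cite{FKK} that for $n=2k\ge28$ every non-empty set of size less than $k$ can belong to $\cI(\cF)$. For the values of $n$ in between, that paper asks whether the maximum is always attained by some $\cB_r$.

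Put $\binom n{<k}:=\sum_{0\le i<k}\binom ni$, and define $\eta(n,k)$ by
\[
\max_{\cF}|\cI(\cF)|=\bigl(1-\eta(n,k)\bigr)\binom n{<k},
\]
where $\cF\subset\binom Xk$ runs over intersecting families. Our main result determines $\log\eta(n,k)$ asymptotically as $n/k\to2$.

\begin{theorem}\label{th:main}
There is an absolute constant $\varepsilon_0>0$ such that the following holds. Suppose that $n=2k+t$ and $60\ln k\le t\le\varepsilon_0k$, and put $L=\ln(k/t)$. Then
\begin{equation}\label{eq:main}
\eta(n,k)=\exp\Bigl(-\frac{L^2}{4\ln2}+O(L\ln L)\Bigr),
\end{equation}
with an absolute implied constant. The upper bound on $\eta(n,k)$ holds for all $1\le t\le\varepsilon_0k$.
\end{theorem}

So for $n=(2+\varepsilon)k$ the proportion of missing sets can be smaller than every power of $\varepsilon$. The families achieving this are built from a random tournament, and the lower bound on $\eta$ comes from an equilibrium of a two-player game. The two arguments give the same constant $1/(4\ln 2)$.

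A $(k-1)$-set belongs to $\cI(\cF)$ exactly when it lies in at least two members of $\cF$. A simplified form of our argument therefore gives a codegree version of Theorem \ref{th:ekr}.

\begin{theorem}\label{th:codeg}
Suppose that $n\ge2k+2\log_2n$ and $\cF\subset\binom Xk$ is intersecting. Then some $(k-1)$-set lies in at most one member of $\cF$.
\end{theorem}

Results of this kind go back to Kupavskii \cite{Ku} and to Huang and Zhang \cite{HZ}. The best earlier range that we know of is $n\ge2k+\sqrt{2k}+O(1)$, due to Gan, Han and Im \cite{GHI}.

The majority families fail far from $n=2k$ as well. An \emph{up-set} is a family closed under taking supersets. A non-empty intersecting up-set $\cJ\subset2^{[m]}$ defines the \emph{junta} $\cF_{\cJ}:=\{F\in\binom Xk\colon F\cap[m]\in\cJ\}$. Put $c_0:=(15+\sqrt{93})/6=4.107\ldots$

\begin{theorem}\label{th:junta}
Let $k\to\infty$ and $n/k\to c>2$.
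\begin{itemize}
\item[\rm(i)] If $c<3$, then $\limsup|\cI(\cF_{\cJ})|/\max_{\cF}|\cI(\cF)|<1$ for every fixed $\cJ$.
\item[\rm(ii)] If $c<c_0$, then $\limsup\max_r|\cI(\cB_r)|/\max_{\cF}|\cI(\cF)|<1$.
\end{itemize}
\end{theorem}

A second problem from \cite{FKK} concerns $\tI(\cF):=\cI(\cF)\cup\cF$. It is noted there that the full star is optimal for $n\ge50k^2$, and is not for $n<(5-\varepsilon)k$. Frankl and Wang \cite{FW} proved its optimality for $n\ge2k^2+8k$, announced it for $n>Ck^2/\log k$, and expected a linear bound. We determine the threshold to within an additive constant for every $k$.

\begin{theorem}\label{th:five}
Suppose that $n\ge5k$ and $\cF\subset\binom Xk$ is intersecting. Then
\begin{equation}\label{eq:five}
|\tI(\cF)|\le|\tI(\cS)|=\binom{n-1}{<k}.
\end{equation}
For $n=5k-5$ the family $\cA$ violates \eqref{eq:five}.
\end{theorem}

Section \ref{sec:prelim} contains the main lemma (Lemma \ref{lem:main}) and the proof of Theorem \ref{th:codeg}. Theorems \ref{th:main}, \ref{th:junta} and \ref{th:five} are proved in Sections \ref{sec:main}, \ref{sec:junta} and \ref{sec:five}. Section \ref{sec:end} lists what remains open.

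\section{Preliminaries and the main lemma}\label{sec:prelim}

For a family $\cG$, let $\cG^{(\ell)}$ consist of its members of size $\ell$, and let $\mu_\ell(\cG)$ be their proportion among all $\ell$-subsets of the ground set. For an up-set, $\mu_\ell$ is non-decreasing in $\ell$. We write $S+y$ and $S-x$ for adding and deleting a point.

Extend an intersecting family $\cF\subset\binom Xk$ to a maximal intersecting family $\cG\subset2^X$. Then $\cG$ is an up-set containing exactly one set from each complementary pair. For $S\notin\cG$ put
\[
N(S):=\{y\in X\colon S+y\in\cG\},
\]
and call $S$ \emph{poor} if $S\notin\cG$ and $|N(S)|\le1$. If $S'\subset S\notin\cG$ then $N(S')\subset N(S)$, so subsets of poor sets are poor. A poor $(k-1)$-set does not belong to $\cI(\cF)$.

There are two ways to find poor sets, starting from a set or from its complement.

\begin{lemma}\label{lem:poor}
Let $S\notin\cG$, $T=X\setminus S$ and $Y=N(S)\subset T$. For $y\in Y$ put $K_y:=\{x\in S\colon S-x+y\notin\cG\}$.
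\begin{itemize}
\item[\rm(i)] If $E\subset S$ meets $K_y$ for all $y\in Y$, then $S\setminus E$ is poor.
\item[\rm(ii)] If $\emptyset\ne E\subset Y$ and $\bigcap_{y\in E}K_y=\emptyset$, then $T\setminus E$ is poor.
\end{itemize}
\end{lemma}

\begin{proof}
In (i), $N(S\setminus E)$ is a subset of $Y$. It contains no $y\in Y$, since $(S\setminus E)+y\subset S-x+y\notin\cG$ for $x\in E\cap K_y$.

For (ii), let $y\in Y$. Taking complements shows that $T-y\notin\cG$ and $N(T-y)=K_y+y$. Hence $T\setminus E\notin\cG$ and $N(T\setminus E)\subset\bigcap_{y\in E}(K_y+y)$. The last set has at most one element.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:codeg}]
Take $S\notin\cG$ of size $\lfloor n/2\rfloor$, and put $j=\lfloor\log_2n\rfloor+1$. Then $|S|-j\ge k-1$. It suffices to find a poor set of size at least $k-1$, so we may assume $Y\ne\emptyset$. By the minimax theorem, either some distribution on $S$ gives every $K_y$ probability at least $1/2$, or for some distribution on $Y$ every $x\in S$ lies in $K_y$ with probability at most $1/2$. Draw $j$ independent points from this distribution. Since $n2^{-j}<1$, with positive probability they form a set $E$ as in Lemma \ref{lem:poor}.
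\end{proof}

For Theorem \ref{th:main} we need many sets $E$, and this is what the main lemma supplies.

\begin{lemma}\label{lem:main}
Let $\Lambda$ be sufficiently large and $\delta=e^{-\Lambda}$. Let $Y,Z$ be non-empty sets of size at most $1/\delta$, and let $K_y\subset Z$ for $y\in Y$. Define
\begin{align*}
\cE_1&:=\{E\subset Z\colon 1\le|E|\le17\Lambda,\ E\cap K_y\ne\emptyset\text{ for all }y\in Y\},\\
\cE_2&:=\{E\subset Y\colon 1\le|E|\le17\Lambda,\ \textstyle\bigcap_{y\in E}K_y=\emptyset\}.
\end{align*}
Then for $i=1$ or $i=2$,
\begin{equation}\label{eq:lemma}
\sum_{E\in\cE_i}\delta^{|E|}\ge\exp\Bigl(-\frac{\Lambda^2}{4\ln2}-O(\Lambda\ln\Lambda)\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Put $\kappa=2\ln\Lambda$ and $\Lambda'=\Lambda+\kappa$. Let $H$ denote entropy with natural logarithms. For distributions $\pi$ on $Z$ and $\rho$ on $Y$, put $v(\pi,\rho)=\sum_y\rho(y)\pi(K_y)$. Consider the game in which one player chooses $\pi$, the other chooses $\rho$, and their respective payoffs are
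\[
v(\pi,\rho)^{1/(H(\pi)+\kappa)}\qquad\text{and}\qquad
\bigl(1-v(\pi,\rho)\bigr)^{1/(H(\rho)+\kappa)}.
\]
The payoffs are continuous. For $0<\gamma\le1$ the function $\gamma^{H(\pi)+\kappa}$ is convex in $\pi$, so the set $\{\pi\colon v(\pi,\rho)\ge\gamma^{H(\pi)+\kappa}\}$ is convex. Hence the best replies of the first player form a convex set, and the same holds for the second player. By Kakutani's fixed point theorem \cite{Ka}, there are $\pi$ and $\rho$ that are best replies to each other. Fix them, and write
\[
v=v(\pi,\rho),\quad a=H(\rho)+\kappa,\quad b=H(\pi)+\kappa,\quad
u_1=\ln\frac1{1-v},\quad u_2=\ln\frac1v.
\]
We allow $u_i=\infty$. Note that $\kappa\le a,b\le\Lambda'$. Put
\[
\beta_1=\frac{a(\Lambda'-b)}{u_1},\qquad \beta_2=\frac{b(\Lambda'-a)}{u_2}.
\]

\begin{claim}\label{cl:cost}
If $u_i\ge1/16$, then $\sum_{E\in\cE_i}\delta^{|E|}\ge\exp(-\beta_i-O(\Lambda\ln\Lambda))$.
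\end{claim}

\begin{proof}
Replacing the sets $K_y$ by the sets $\{y\colon x\notin K_y\}$, $x\in Z$, interchanges the two cases. So let $i=1$. List the numbers $1-\pi(K_y)$ as $q_1\ge q_2\ge\dots$, and let $\rho_h$ be uniform on the elements $y$ giving the first $h$ of them. Since $\rho$ is a best reply,
\[
q_h\le1-v(\pi,\rho_h)\le(1-v)^{(\ln h+\kappa)/a}.
\]
Put $j=\lfloor a/u_1\rfloor+1\le17\Lambda$. Then $q_h^j\le e^{-\kappa}/h$. Thus a sequence of $j$ independent points drawn from $\pi$ misses some $K_y$ with probability at most $e^{-\kappa}(1+\Lambda)\le2/\Lambda$.

Let $M$ be the number of sequences in $Z^j$ that meet every $K_y$. Bounding the entropy of the random sequence according to whether it is one of these, we get
\[
jH(\pi)\le\ln2+\ln M+\frac2\Lambda\cdot j\Lambda .
\]
Each member of $\cE_1$ is the underlying set of at most $j^j$ sequences. Therefore
\[
\sum_{E\in\cE_1}\delta^{|E|}\ge\frac{M\delta^j}{j^j}
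\ge\exp\bigl(-j(\Lambda-H(\pi))-O(\Lambda\ln\Lambda)\bigr).
\]
Finally, $j(\Lambda-H(\pi))=j(\Lambda'-b)\le\beta_1+\Lambda$.
\end{proof}

It remains to find $i$ with $u_i\ge1/16$ and $\beta_i\le\Lambda'^2/(4\ln2)$. Any $i$ with $u_i\ge4\ln2$ will do. If there is none, then $1/16<v<15/16$, and so both $u_1$ and $u_2$ exceed $1/16$. By the AM--GM inequality,
\[
\sqrt{\beta_1u_1}+\sqrt{\beta_2u_2}=\sqrt{a(\Lambda'-b)}+\sqrt{b(\Lambda'-a)}\le\Lambda'.
\]
So it is enough to show that $\sqrt{u_1}+\sqrt{u_2}\ge2s$, where $s=\sqrt{\ln2}$. As $e^{-u_1}+e^{-u_2}=1$, we may assume that $\sqrt{u_1}=s-z$ with $0\le z\le s$. In this range
\[
\cosh(2sz)\ge1+1.38z^2+0.3z^4\ge1+z^2+0.75z^4\ge e^{z^2}.
\]
Hence $e^{-(s-z)^2}+e^{-(s+z)^2}=e^{-z^2}\cosh(2sz)\ge1$, which gives $\sqrt{u_2}\ge s+z$.
\end{proof}

In Section \ref{sec:five} we also use a standard consequence of the Kruskal--Katona theorem.

\begin{lemma}\label{lem:kk}
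Let $\cU$ be an up-set on $N$ points, $\ell\le m<N$ and $1\le r\le m$. If $|\cU^{(m)}|\le\binom{N-r}{m-r}$, then $\mu_\ell(\cU)\le(\ell/m)^r\mu_m(\cU)$.
\end{lemma}

\begin{proof}
We may assume that $|\cU^{(\ell)}|=\binom x{N-\ell}$ for a real $x\ge N-\ell$. Lov\'asz's form of the Kruskal--Katona theorem \cite[13.31]{Lo}, applied to the complements, gives $|\cU^{(m)}|\ge\binom x{N-m}$. Hence $x\le N-r$. The ratio $\binom x{N-\ell}/\binom x{N-m}$ is non-decreasing in $x$. Its value at $x=N-r$ gives $\mu_\ell/\mu_m\le\binom\ell r/\binom mr\le(\ell/m)^r$.
\end{proof}

\section{The proof of Theorem \ref{th:main}}\label{sec:main}

By the choice of $\varepsilon_0$, we may assume that $L$ is large and $n\le3k$.

\subsection*{Many sets are always missing}

Let $\cF$ be intersecting and let $\cG$ be as in Section \ref{sec:prelim}. Put $\delta=t/(kL^2)$, so that $\Lambda=\ln(1/\delta)=L+2\ln L$.

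The interval $[k+t/3,\,k+t/2]$ contains at least $t/7$ integers. One of them, $s$, satisfies $\mu_{s+1}(\cG)-\mu_s(\cG)\le7/t$. For a uniformly random $s$-set $S$ we then have
\[
\E\bigl[|N(S)|\,\mathbf 1_{S\notin\cG}\bigr]=(n-s)\bigl(\mu_{s+1}(\cG)-\mu_s(\cG)\bigr)\le7n/t.
\]
Also $\mu_s(\cG)\le1/2$, because $s\le n/2$. By Markov's inequality, at least a quarter of all $s$-sets satisfy
\begin{equation}\label{eq:good}
S\notin\cG\quad\text{and}\quad|N(S)|\le28n/t\le1/\delta.
\end{equation}
Let $P(Q)$ be the proportion of poor sets among the $(k-1)$-subsets of $Q$.

\begin{claim}\label{cl:local}
If an $s$-set $S$ satisfies \eqref{eq:good} and $T=X\setminus S$, then
\[
P(S)+P(T)\ge\exp\Bigl(-\frac{L^2}{4\ln2}-O(L\ln L)\Bigr).
\]
\end{claim}

\begin{proof}
Use the notation of Lemma \ref{lem:poor}. A $(k-1)$-subset of $S$ or of $T$ is obtained by deleting more than $t/3$ points. Suppose first that $|K_y|>1/\delta$ for all $y\in Y$. The points deleted at random from $S$ miss some $K_y$ with probability at most
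\[
|Y|\exp\bigl(-t/(3n\delta)\bigr)\le\delta^{-1}e^{-L^2/9}\le1/2.
\]
So in this case $P(S)\ge1/2$.

Otherwise choose $y_0\in Y$ and a non-empty $Z$ with $K_{y_0}\subset Z\subset S$ and $|Z|\le1/\delta$. Apply Lemma \ref{lem:main} to the sets $K_y\cap Z$. If \eqref{eq:lemma} holds for $i=1$, put $Q=S$, $W=Z$ and $\cE=\cE_1$. If not, put $Q=T$, $W=Y$ and $\cE=\{E\cup\{y_0\}\colon E\in\cE_2\}$. Adding $y_0$ leaves at least a fraction $\delta/2$ of the sum in \eqref{eq:lemma}. In both cases
\begin{equation}\label{eq:weight}
\sum_{E\in\cE}\delta^{|E|}\ge\exp\Bigl(-\frac{L^2}{4\ln2}-O(L\ln L)\Bigr).
\end{equation}
Every $E\in\cE$ is a subset of $W$ of size at most $18L\le0.3t$, and $Q\setminus E$ is poor by Lemma \ref{lem:poor}.

Form $D\subset Q$ by including each point independently with probability $\delta$. Since $(1-\delta)^{|W|}\ge1/4$, the probability that $D\cap W\in\cE$ is at least $\frac14\sum_{E\in\cE}\delta^{|E|}$. Independently of this, $|D\setminus W|\le t/30$ with probability at least $1/2$, because $\delta n\le3t/L^2$. If both events occur, then $Q\setminus D$ is poor and has more than $k-1$ points. Given its size, $Q\setminus D$ is uniformly distributed. Since subsets of poor sets are poor, it follows that $P(Q)\ge\frac18\sum_{E\in\cE}\delta^{|E|}$. Now use \eqref{eq:weight}.
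\end{proof}

For a random $s$-set $S$, both $P(S)$ and $P(X\setminus S)$ have expectation $P(X)$. Hence $P(X)$ is at least one eighth of the bound in Claim \ref{cl:local}. Comparison with a geometric series gives $\binom n{<k}\le\frac nt\binom n{k-1}$. Thus $\eta(n,k)\ge\frac tnP(X)\ge\frac13e^{-L}P(X)$, which is the lower bound in \eqref{eq:main}.

\subsection*{A family that misses few sets}

We use a random collection of generating sets, as in Talagrand's version \cite{T} of the tribes construction \cite{BL}. A typical set will contain no generator but almost contain many. Galicza \cite{G} used this feature of tribes to produce monotone functions with many pivotal coordinates. We decide between disjoint generators by a random tournament. As in Erd\H os's solution of Sch\"utte's problem \cite{E}, a few given vertices are then likely to be beaten by a common vertex.

Let $1\le t\le\varepsilon_0k$, and put
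\[
w=\Bigl\lceil\frac k{4t}\Bigr\rceil\ge2,\qquad\theta=e^{-L/2},\qquad
J=\Bigl\lfloor\log_2\frac{e^{L/2}}{256L^2}\Bigr\rfloor .
\]
\emph{Select} each $w$-subset of $X$ independently with probability $\sigma=\theta/\binom{k+t+1}w$. Independently, take a uniformly random tournament on $\binom Xw$. Let $\cF$ consist of the $k$-sets $F$ that contain a selected set which beats every selected set disjoint from $F$. Two disjoint members of $\cF$ would contain selected sets that beat each other. So $\cF$ is intersecting.

Call a $(k-1)$-set \emph{rich} if it lies in at least $r=\lceil8L^2\rceil$ members of $\cF$. Fix a $(k-1)$-set $S$. The expected number of selected subsets of $X\setminus S$ is $\theta$. By the union bound, there are more than $J$ of them with probability at most $\theta^{J+1}$. Condition on these selected sets, and suppose that there are at most $J$.

For $y\notin S$ there are $\binom{k-1}{w-1}$ sets $W$ of size $w$ with $y\in W\subset S+y$. Each is selected and beats all selected subsets of $X\setminus S$ with probability at least $\sigma2^{-J}$. These events are independent over all $y$ and $W$, and each implies $S+y\in\cF$. Put $z=\sigma2^{-J}\binom{k-1}{w-1}\le1$. Then the number of members containing $S$ dominates a binomial variable with $k+t+1$ trials and success probability $z/2\le1-e^{-z}$. We have
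\[
\binom{k+t}{w-1}\Big/\binom{k-1}{w-1}\le\exp\Bigl(\frac{(w-1)(t+1)}{k-w+1}\Bigr)\le e^{2/3}<2.
\]
So the mean of this variable is
\[
\frac{(k+t+1)z}2=\frac{\theta w2^{-J}}2\cdot\frac{\binom{k-1}{w-1}}{\binom{k+t}{w-1}}
\ge\frac{e^{L/2}2^{-J}}{16}\ge16L^2.
\]
By Chernoff's bound, $S$ fails to be rich with total probability at most
\[
\zeta:=\theta^{J+1}+e^{-2L^2}=\exp\Bigl(-\frac{L^2}{4\ln2}+O(L\ln L)\Bigr).
\]
Fix an outcome in which the proportion of $(k-1)$-sets that are not rich is at most $\zeta$.

Let $1\le j\le k/2$. Choose uniformly at random pairwise disjoint sets $I,U,V$ of sizes $k-j$, $j-1$, $j-1$. Suppose that $I\cup U$ is rich, and fix $r$ points that extend it to members of $\cF$. The set $V$ takes at most half of the points outside $I\cup U$. So it contains at least $r-1$ of the fixed points with probability at most $r2^{1-r}\le e^{-L^2}$. The same holds with $U$ and $V$ interchanged. Therefore, with probability at least $1-2\zeta-2e^{-L^2}$, there are distinct $x,y\notin I\cup U\cup V$ such that $(I\cup U)+x$ and $(I\cup V)+y$ belong to $\cF$. Their intersection is $I$.

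Finally, $\binom n{i-1}\le\frac35\binom ni$ for $i\le3k/4$. Thus the sets of size less than $k/2$ form a proportion $O((3/5)^{k/4})$ of the sets of size less than $k$. This is at most $e^{-L^2}$, as $L\le\ln k$. Altogether $\eta(n,k)\le2\zeta+3e^{-L^2}$. \qed

\section{The proof of Theorem \ref{th:junta}}\label{sec:junta}

Put $p=1/c$, $q=1-p$ and $\lambda=p/q<1$. Given $\cJ\subset2^{[m]}$ and $S\subset[m]$, let $d(S)$ be the least $j\ge1$ such that $S=A\cap A'$ for some $A,A'\in\cJ$ of size at most $|S|+j$. Here $A=A'$ is allowed, and $d(S)=\infty$ if there is no such $j$.

For fixed $j\ge1$ and large $k$, a $(k-j)$-set $I$ belongs to $\cI(\cF_{\cJ})$ if and only if $d(I\cap[m])\le j$. For a uniformly random set $I$ of size less than $k$, the variables $k-|I|$ and $I\cap[m]$ are independent in the limit. The first equals $j$ with probability $(1-\lambda)\lambda^{j-1}$, and the second contains each point independently with probability $p$. Hence
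\[
|\cI(\cF_{\cJ})|\Big/\binom n{<k}\ \longrightarrow\ \Phi(\cJ):=\sum_{S\subset[m]}p^{|S|}q^{m-|S|}\lambda^{d(S)-1}.
\]

To prove (i), add a set $W$ of $w$ new points and consider the intersecting up-set
\[
\cJ'=\{A\subset[m]\cup W\colon W\subset A,\ \text{or }A\cap[m]\in\cJ\text{ and }A\cap W\ne\emptyset\}.
\]
Let $d'$ be its function. If $S$ meets $W$, then $d'(S)\le d(S\cap[m])$. So the total loss in passing from $\Phi(\cJ)$ to $\Phi(\cJ')$ is at most $q^w$. On the other hand, $d(\emptyset)=\infty$, while a non-empty $S\subset W$ equals $W\cap(S\cup[m])$ and so has $d'(S)\le m+w-|S|$. Therefore
\[
\Phi(\cJ')-\Phi(\cJ)\ge(2^w-1)p^{m+w}-q^w.
\]
For $c<3$ we have $2p>q$, and the right side is positive for large $w$.

To prove (ii), note that a $(k-j)$-set in $\cI(\cB_r)$ has at least $r-j$ points in $[2r-1]$. As $p<1/2$, Chebyshev's inequality shows that $|\cI(\cB_r)|/\binom n{<k}\to0$ whenever $r,k\to\infty$. So only boundedly many $r$ matter, and for $c<3$ we are done by (i).

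Let $3\le c<c_0$, and let $\mathcal R\subset2^{[6]}$ be the up-set generated by the triples
\[
123,\ 134,\ 145,\ 156,\ 126,\ 235,\ 346,\ 245,\ 356,\ 246.
\]
(Six-point families also give counterexamples in the diversity problem; see \cite{H}.) These triples include exactly one from each complementary pair, and they cover each pair of points twice. So $\mathcal R$ is intersecting and contains all $4$-sets. Moreover, every singleton is the intersection of two of the triples. Thus $d(S)=1$ for $|S|\ge2$ and $d(S)=2$ for $|S|=1$, which gives
\[
1-\Phi(\mathcal R)=q^6+6pq^5(1-\lambda)=q^3(1+3p-15p^2+11p^3).
\]
Let $\Phi_r$ be the limit corresponding to $\cB_r$. We have $\Phi_1=p<1-q^3=\Phi_2$. Also $\Phi_2<\Phi(\mathcal R)$, because $3c^2-15c+11<0$.

For $r\ge3$, let $D_r$ be $r-1$ minus a binomial variable with parameters $2r-1$ and $p$. Then $\Phi_r\le G_r:=\E\lambda^{\max(D_r,0)}$. Obtain $D_{r+1}$ from $D_r$ by two further trials. Given $D_r\ge1$, the expectation of $\lambda^{D_{r+1}}$ is $4pq\lambda^{D_r}\le\lambda^{D_r}$. Hence $G_{r+1}\le G_r$. Finally,
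\[
1-G_3=q^5(1-\lambda^2)+5pq^4(1-\lambda)=q^3(1+3p-10p^2)>1-\Phi(\mathcal R),
\]
since $p<5/11$. \qed

\section{The proof of Theorem \ref{th:five}}\label{sec:five}

We begin with an estimate for binomial sums. Telescoping gives $\sum_{i<m}(N-2i)\binom Ni=m\binom Nm$. If $N\ge5m-3$, then $\binom N{i-1}\le\frac14\binom Ni$ for $i<m$. So the average of $m-1-i$ over $i<m$, with weights $\binom Ni$, is at most $1/3$. Hence
\begin{equation}\label{eq:binom}
(N-2m+2)\binom N{<m}\le m\binom Nm<(N-2m+3)\binom N{<m}.
\end{equation}

Counting according to the trace on $[3]$, we find
\[
|\tI(\cA)|-|\tI(\cS)|=3\binom{n-3}{<k-1}-\binom{n-3}{k-1}.
\]
For $n=5k-5$ this is positive, by \eqref{eq:binom} with $m=k-1$ and $N=5m-3$.

From now on let $n\ge5k$. For $k=2$, the family $\cF$ is a star or a triangle and \eqref{eq:five} is clear. So let $k\ge3$.

Let $\cU$ be the up-set generated by $\cF$. For $C\subset X$, let $e(C)$ be the least $j\ge1$ such that $C$ contains a member of $\cI(\cF)$ of size $k-j$, or $\infty$ if there is none. Put $\omega(C)=1$ if $C\in\cU$, and $\omega(C)=4^{-e(C)}$ otherwise. Let $X=C_1\cup\dots\cup C_5$ be a uniformly random partition into parts of fixed sizes that differ by at most one.

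\begin{lemma}\label{lem:five}
$\sum_{i=1}^5\E\,\omega(C_i)\le1$.
\end{lemma}

\begin{proof}
Suppose that $C_i\notin\cU$ and $e=e(C_i)<\infty$. Take $F,F'\in\cF$ whose intersection is a $(k-e)$-subset of $C_i$. Enlarge $F\setminus C_i$ and $F'\setminus C_i$ to disjoint $e$-sets $U_i,V_i\subset X\setminus C_i$, with all choices depending only on $C_i$. Then $C_i\cup U_i$ and $C_i\cup V_i$ belong to $\cU$.

There are six ways to group the other four parts into an ordered pair $(R,R')$ of unions of two parts each. Let $s_i$ be the number of groupings with $U_i\subset R$ and $V_i\subset R'$. Given $C_i$, a grouping is counted with probability
\[
\prod_{h=0}^{e-1}\frac{(|R|-h)(|R'|-h)}{M_h(M_h-1)}\ge4^{-e},\qquad M_h=|R|+|R'|-2h.
\]
Indeed, each numerator is at least $(M_h^2-4)/4$, and $M_h\ge4$. Put $s_i=0$ if $C_i\in\cU$ or $e(C_i)=\infty$. It now suffices to show that every partition satisfies
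\[
|\{i\colon C_i\in\cU\}|+\tfrac16(s_1+\dots+s_5)\le1.
\]

If $C_h\in\cU$, then no other part is in $\cU$. Moreover, every $U_i$ and every $V_i$ meets $C_h$, so all $s_i$ vanish.

Suppose that no part is in $\cU$. Let $\Gamma$ be the graph of pairs $\{i,h\}$ with $C_i\cup C_h\in\cU$. It has no two disjoint edges. If $U_i$ or $V_i$ meets two parts, then $s_i\le1$. Hence $s_i\le2$ always, and $s_i=2$ means that $U_i$ and $V_i$ lie in two different single parts. In that case $i$ has degree at least two in $\Gamma$.

If $s_i=2$ for at most one $i$, then $\sum s_i\le6$. Otherwise the edges of $\Gamma$ form a triangle. Then every union of parts that lies in $\cU$ includes at least two parts of the triangle. For $i$ outside the triangle this cannot hold for both $C_i\cup R$ and $C_i\cup R'$, so $s_i=0$. Again $\sum s_i\le6$.
\end{proof}

Put $a=\binom{n-1}{k-1}$ and $b=\binom{n-1}{<k-1}$. Our goal is $|\tI(\cF)|\le a+b$. We have $\binom n{<k}=a+2b$, and \eqref{eq:binom} gives
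\begin{equation}\label{eq:ab}
0<a-3b\le\frac{n-5k+7}{n-2k+4}\,a.
\end{equation}
We use the following case of Frankl's degree theorem \cite{F}. If $n>2k\ge6$, and every point lies in at most $a-\binom{n-4}{k-1}$ members of an intersecting family $\cF\subset\binom Xk$, then $|\cF|\le|\cA|$.

\medskip
\noindent\emph{Case 1: $|\cF|>|\cA|$.} By Frankl's theorem we may assume that $g:=|\cS\setminus\cF|<\binom{n-4}{k-1}$. At most $a+b-g$ members of $\tI(\cF)$ contain $1$. Every other member is a subset of a member of $\mathcal H:=\cF\setminus\cS$. So we may assume $\mathcal H\ne\emptyset$, and it suffices to show that the number $M$ of such subsets is at most $g$.

Let $N=n-1$, and let $\mathcal V$ be the up-set generated by $\mathcal H$ on $X-1$. The complement in $X$ of a member of $\mathcal V^{(n-k)}$ lies in $\cS\setminus\cF$. So $|\mathcal V^{(n-k)}|\le g$, and Lemma \ref{lem:kk} with $r=3$ gives
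\[
\mu_{2k}(\mathcal V)\le\Bigl(\frac{2k}{n-k}\Bigr)^3\frac ga\le\frac k{2(n-k)}\cdot\frac ga=\frac g{2\binom Nk}.
\]
Order $X-1$ at random. Let $d\ge0$ be least such that the first $k-d$ points lie in a member of $\mathcal H$. Then $M=\E\sum_{i\le k-d}\binom Ni\le\frac43\E\binom N{k-d}$. Given the first $k$ points, some member of $\mathcal H$ has at most $d$ points outside them. These all appear among the next $k$ points with probability at least $\binom kd/\binom{N-k}d\ge\binom N{k-d}/\binom Nk$. Thus $M\le\frac43\binom Nk\mu_{2k}(\mathcal V)\le\frac23g$.

\medskip
\noindent\emph{Case 2: $|\cF|\le|\cA|$.} Put $f=|\cF|/a$. Since $|\cA|\le3\binom{n-2}{k-2}$, we have $f<3/5$. Put $\alpha=\mu_{k-1}(\cI(\cF))$. If $\alpha<(k-1)/n$, then $|\cI(\cF)|\le\binom{n-1}{k-2}+\binom n{<k-1}=2b$, and so $|\tI(\cF)|\le\frac35a+2b<a+b$. Assume therefore that $\alpha\ge(k-1)/n$.

Let $C$ be one of $C_1,\dots,C_5$, chosen uniformly, and let $e=e(C)$. Note that $\E|C|=n/5$. By Theorem \ref{th:ekr}, Lemma \ref{lem:kk} applies to $\cU$ with $r=1$, $\ell=k$ and $m=|C_i|$. It gives $\Pr(C\in\cU)\ge f/5$. By Lemma \ref{lem:five},
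\begin{equation}\label{eq:e}
\E\,4^{1-e}\le\Pr(C\in\cU)+4\Bigl(\frac15-\Pr(C\in\cU)\Bigr)\le\frac{4-3f}5.
\end{equation}

Clearly $\mu_{k-j}(\cI(\cF))\le\Pr(e\le j)$ for all $j\ge1$. For $j=1$ we need a little more. Apply Lemma \ref{lem:kk} with $r=1$ and $m=n-k+1$ to the up-set $\{X\setminus Q\colon e(Q)>1\}$, whose density on level $m$ is $1-\alpha\le m/n$. We get $\Pr(e>1)\le(1-\alpha)\frac{4n/5}{n-k+1}$, that is,
\begin{equation}\label{eq:gain}
\gamma:=\Pr(e=1)-\alpha\ge(1-\alpha)\frac{n-5k+5}{5(n-k+1)}.
\end{equation}
Since $\sum_{i\le k-e}\binom ni\le4^{1-e}\binom n{<k}$, it follows from \eqref{eq:e} that
\[
|\cI(\cF)|\le\sum_{j\ge1}\binom n{k-j}\Pr(e\le j)-\gamma\binom n{k-1}
\le\frac{4-3f}5(a+2b)-\gamma a.
\]
Adding $|\cF|=fa$, we obtain
\[
|\tI(\cF)|\le a+b+\frac{(2f-1)(a-3b)}5-\gamma a.
\]
If $f\le1/2$, we are done. If $f>1/2$, then $\alpha\le\Pr(e=1)<1/2$ by \eqref{eq:e}. Using $f<3/5$, \eqref{eq:ab} and \eqref{eq:gain}, we conclude that
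\[
\frac{(2f-1)(a-3b)}{5a}\le\frac1{25}\cdot\frac{n-5k+7}{n-2k+4}
\le\frac1{25}\cdot\frac75\cdot\frac43\cdot\frac{n-5k+5}{n-k+1}<\gamma.
\]
This proves \eqref{eq:five}. \qed

\section{Concluding remarks}\label{sec:end}

We have not determined the least $n_0(k)$ such that $\cA$ maximizes $|\cI(\cF)|$ for all $n\ge n_0(k)$. Theorem \ref{th:junta} raises the lower bound $(3-o(1))k$ of \cite{FKK} to $(c_0-o(1))k$. We conjecture that $c_0$ is the right constant.

The range $1\le n-2k<60\ln k$ is also open. There Theorem \ref{th:main} gives only an upper bound on $\eta(n,k)$. By Theorem \ref{th:codeg}, $\cI(\cF)$ can contain all $(k-1)$-sets only if $n-2k<2\log_2n$. We do not know whether the logarithmic order is best possible.

Theorem \ref{th:five} leaves the four values $5k-4\le n\le5k-1$ undecided. By \eqref{eq:binom}, $\cA$ does not beat the full star for any of them, and we expect \eqref{eq:five} to hold for all $n\ge5k-4$.

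\end{document}
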